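\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rmin}{\R_{\min}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\weakm}{\prec^{\rm w}}
\newcommand{\sat}{\operatorname{Sat}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[The generalised Lidski\u\i-Vi\v{s}ik-Ljusternik theorem]
{A short proof of the generalised Lidski\u\i-Vi\v{s}ik-Ljusternik theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Akian, Bapat and Gaubert expressed the first order asymptotics of the
eigenvalues of a perturbed matrix by means of min-plus and ordinary Schur
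complements. We derive their theorem from one inequality on the weights of
circuits, applied to the principal minors of the matrix. The proof needs
no diagonal scaling, no existence theorem for min-plus eigenvectors or
optimal dual variables, and no complex analysis. The same expansion gives
their majorisation inequalities without Newton polygons.
\end{abstract}
\maketitle

\section{Introduction}
Consider a complex $n\times n$ matrix $\sA_\eps$ depending on a small
parameter $\eps>0$, about which we know only that
\begin{equation}\label{e-data}
(\sA_\eps)_{ij}=a_{ij}\eps^{A_{ij}}+o(\eps^{A_{ij}})
\qquad\text{as }\eps\to0\enspace.
\end{equation}
The coefficients $a_{ij}$ are complex numbers, possibly zero. The exponents
$A_{ij}$ lie in $\rmin=\R\cup\{+\infty\}$, an infinite exponent standing for
an entry which vanishes for small $\eps$. The problem is to read the leading
terms of the eigenvalues of $\sA_\eps$ from the matrices $a=(a_{ij})$ and
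$A=(A_{ij})$.

For a generic linear perturbation of a nilpotent matrix, the answer is due to
Vi\v{s}ik and Ljusternik~\cite{vishik} and Lidski\u\i~\cite{lidskii}.
Akian, Bapat and Gaubert~\cite[Th.~5.1]{abg} extended it to the
setting~\eqref{e-data}. By repeated min-plus elimination, they attach to $A$
a sequence of \emph{critical values} $\alpha_\ell$. Under an invertibility
condition, the eigenvalues of order $\eps^{\alpha_\ell}$ are then given by an
ordinary Schur complement formed from entries of $a$. Our purpose is to give a
simpler proof of this result, which is stated in full as
Theorem~\ref{th-main}.

The proof in~\cite{abg} rescales the rows and columns of $\sA_\eps$ so that
every entry has a limit. Most of the effort goes into justifying this scaling.
It is built from a min-plus eigenvector of a normalised matrix $\hat A$, and so
it rests on the min-plus spectral theorem and on a study of $\hat A$ through
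generalised circuit means and critical graphs of all orders
(see Theorems~2.1 and~2.3, Lemma~2.14, and Propositions~2.15, 4.1, 4.2 and~4.4
there). A further step transfers the limiting determinant from the saturation
graph of the eigenvector to the critical graph, and the roots are located by
the argument principle.

Later work also passes through a scaling. In~\cite{abg04,abg16}, the same
authors use the dual variables of an optimal assignment problem. This covers
matrix polynomials, as well as cases in which the invertibility condition
fails, but to recover Theorem~\ref{th-main} one must still relate these
variables to the critical values. Usevich and Barthelm\'e~\cite{ub} obtain
Schur complement formul\ae\ for symmetric analytic matrices by combining a
diagonal scaling with regularised inverses.

Our starting point is that the entries need not be made to converge.
A principal minor involves only products of entries along circuits. Let $d_i$
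be the critical value at which the node $i$ is eliminated. A direct induction
(Lemma~\ref{l-key}) shows that the weight of any circuit is at least the sum of
the $d_i$ over its nodes. Consequently, for every set $J$ of nodes,
\[
\det(\sA_\eps)_{JJ}=\eps^{\sum_{i\in J}d_i}\,\bigl(\det b_{JJ}+o(1)\bigr)\enspace,
\]
where $b$ retains the entries of $a$ on the circuits for which equality holds.
After division of $\sA_\eps$ by $\eps^\alpha$, the exponent becomes
$\sum_{i\in J}(d_i-\alpha)$. It is smallest when $J$ takes all the negative
terms and no positive one, and Schur's determinant formula sums the
corresponding minors. Besides Lemma~\ref{l-key}, we use only the standard facts
of Section~\ref{s-prelim}: two determinant identities, and two elementary lemmas
whose proofs are included. Min-plus eigenvectors appear only because the
statement of the theorem mentions them.

The proof of Theorem~\ref{th-main} is complete at the end of
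Section~\ref{s-main}, and the last two sections are complements.
In Section~\ref{s-maj}, we prove the other main result of~\cite{abg}, the
majorisation inequality with generic equality. It is obtained
in~\cite{abg,abg16} from variants of the Newton-Puiseux theorem, and here by
estimating one determinant in two ways. In Section~\ref{s-lid}, we recover the
classical theorem without computing any critical value. We do not discuss the
asymptotics of eigenvectors~\cite[Th.~6.1]{abg}.

The theorems are not new, and several ingredients of the proof have a history.
Moro, Burke and Overton~\cite{mbo} used principal minors, together with the
Newton diagram, to prove the classical theorem; this is the closest precedent
for Section~\ref{s-proof}. Minors also serve in~\cite[Sections~3.3 and~4.2]{abg}
to bound exponents, and in~\cite{chen,bu} to find the leading terms of the
eigenvalues of graded matrices and of kernel matrices. Graded matrices were
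studied earlier by Stewart and Zhang~\cite{sz}. Lemma~\ref{l-key} is contained
in the results of~\cite[Section~4.1]{abg}, and our induction uses the same
classical description of min-plus Schur complements by paths. What we add is
the remark that this lemma can be proved by itself and applied directly to the
minors of the unscaled matrix.

\section{Preliminaries}\label{s-prelim}
We write min-plus formul\ae\ with the usual symbols $\min$ and $+$.
Roots and eigenvalues are always counted with multiplicities.

\subsection{Circuits of min-plus matrices}
Let $A$ be a square matrix over $\rmin$, whose indices we call \emph{nodes}.
A \emph{path} is a sequence of nodes $p=(i_0,\dots,i_m)$. It has \emph{arcs}
$(i_0,i_1),\dots,(i_{m-1},i_m)$, \emph{length} $|p|=m$, and \emph{weight}
$|p|_A=A_{i_0i_1}+\dots+A_{i_{m-1}i_m}$, possibly infinite. It is a
\emph{circuit} if $m\geq1$ and $i_m=i_0$, and an \emph{elementary} one if
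moreover $i_1,\dots,i_m$ are distinct.

The matrix $A$ is \emph{irreducible} if any two nodes, equal or not, lie on a
common circuit of finite weight. In that case
\[
\rho(A)=\min_{c\text{ circuit}}\frac{|c|_A}{|c|}
\]
is a real number, the minimum being attained because circuits split into
elementary ones. The minimising circuits are called \emph{critical}, and so are
their nodes and arcs, which make up the \emph{critical graph} $G^c(A)$.

A vector $V$ over $\rmin$, not identically $+\infty$, is an \emph{eigenvector}
of $A$ if, for some $\mu\in\rmin$, we have $\min_j(A_{ij}+V_j)=\mu+V_i$ for all
$i$. The pairs $(i,j)$ at which these minima are attained are the arcs of the
\emph{saturation graph} $\sat(A,V)$. We need only the following standard
property of these two graphs (compare~\cite[Ch.~3]{bcoq}).

\begin{lemma}\label{l-graph}
Let $A$ be irreducible with $\rho(A)=0$. Let $G$ be $G^c(A)$, or $\sat(A,V)$
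for an eigenvector $V$. A circuit $c$ has all its arcs in $G$ if, and only if,
$|c|_A=0$.
\end{lemma}
\begin{proof}
For $G=G^c(A)$, the ``if'' part is the definition. Conversely, each arc $(i,j)$
of $G$ admits a return path from $j$ to $i$ of weight $-A_{ij}$. If $c$ lies in
$G$, its return paths, taken in reverse order, form a closed path of weight
$-|c|_A$. Closed paths have nonnegative weight, so $|c|_A=0$.

Let $G=\sat(A,V)$. If $A_{ij}$ and $V_j$ are finite, so are $\mu$ and $V_i$.
By irreducibility, $\mu$ and all the $V_i$ are therefore finite. Summing
$A_{ij}\geq\mu+V_i-V_j$ along $c$ gives $|c|_A\geq\mu|c|$, with equality exactly
when $c$ lies in $G$. As an arc of $G$ leaves every node, $G$ contains a
circuit, and so $\mu=\rho(A)=0$.
\end{proof}

\subsection{Determinants and roots}
We write $X_{JK}$ for the submatrix of $X$ with rows in $J$ and columns in $K$,
and $\#J$ for the cardinality of $J$. The empty matrix is invertible and has
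determinant $1$. For $X\in\C^{n\times n}$, multilinearity of the determinant
gives
\begin{equation}\label{e-expand}
\det(zI-X)=\sum_{J\subset\{1,\dots,n\}}z^{n-\#J}\det(-X_{JJ})\enspace.
\end{equation}
If $L$ and $K$ are disjoint and $X_{LL}$ is invertible, block elimination gives
Schur's formula
\begin{equation}\label{e-schur}
\det X_{L\cup K,L\cup K}=\det X_{LL}\,\det(X_{KK}-X_{KL}X_{LL}^{-1}X_{LK})\enspace.
\end{equation}

The next lemma is the familiar continuity of roots. Limits are taken in the
Riemann sphere $\C\cup\{\infty\}$, and an unordered $n$-tuple is said to
converge if it does so after a suitable numbering for each $\eps$.

\begin{lemma}\label{l-roots}
Let $\kappa_\eps,x^1_\eps,\dots,x^n_\eps\in\C$, and suppose that
$\kappa_\eps\prod_i(z-x^i_\eps)$ tends, for every $z\in\C$, to $f(z)$, where $f$
is a non-zero polynomial. Then the unordered tuple of the $x^i_\eps$ tends to
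the tuple formed by the roots of $f$ and $n-\deg f$ copies of $\infty$.
\end{lemma}
\begin{proof}
By compactness, it is enough to identify the limit along a sequence $\eps\to0$
on which each $x^i_\eps$ tends to some $\xi_i$. Whenever $\xi_i=\infty$, replace
the factor $z-x^i_\eps$ by $1-z/x^i_\eps$ and multiply $\kappa_\eps$ by
$-x^i_\eps$. The product of the factors now tends to
$g(z)=\prod_{\xi_i\neq\infty}(z-\xi_i)$. Evaluating at a point where $g\neq0$,
we see that the new constants have a finite limit $\kappa$. Thus $f=\kappa g$,
and the finite $\xi_i$ are the roots of $f$.
\end{proof}

\section{Critical values and weights of circuits}\label{s-crit}
Let $A\in\rmin^{n\times n}$ be irreducible. We recall the construction
of~\cite[Section~4.1]{abg}. Put $A_1=A$. Given $A_\ell$, let
$\alpha_\ell=\rho(A_\ell)$, and let $C_\ell$ be the set of its critical nodes.
If $A_\ell$ has other nodes, they index the \emph{min-plus Schur complement}
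\begin{equation}\label{e-elim}
(A_{\ell+1})_{ij}=\min_p\,\bigl(|p|_{A_\ell}-(|p|-1)\alpha_\ell\bigr)\enspace,
\end{equation}
where $p$ ranges over the paths of positive length from $i$ to $j$ whose
intermediate nodes all lie in $C_\ell$.%
\footnote{In the min-plus notation of~\cite{abg}, this matrix is
$B_{NN}\oplus B_{NC}(\alpha_\ell^{-1}B_{CC})^*\alpha_\ell^{-1}B_{CN}$, where
$B=A_\ell$, $C=C_\ell$, $N$ is the set of the other nodes, and
$X^*=\bigoplus_{m\geq0}X^m$. The term $B_{NN}$ accounts for the paths of
length $1$, and the $m$-th power in the star for those of length $m+2$.}
The minimum is attained, since removing a circuit from $p$ does not increase
the expression. If a circuit of finite weight is not contained in $C_\ell$,
erasing its nodes in $C_\ell$ leaves a circuit of finite weight for
$A_{\ell+1}$, so $A_{\ell+1}$ is irreducible.

The process ends with a partition $C_1\cup\dots\cup C_k$ of $\{1,\dots,n\}$,
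and $\alpha_1,\dots,\alpha_k$ are the \emph{critical values} of $A$. We set
\[
d_i=\alpha_\ell\quad\text{for } i\in C_\ell\enspace,\qquad
\hat A_{ij}=A_{ij}-d_i\enspace.
\]
We write $d(J)=\sum_{i\in J}d_i$ for a set $J$, and
$d(c)=d_{i_1}+\dots+d_{i_m}$ for a circuit $c=(i_0,\dots,i_m)$.
The matrix $\hat A$ is irreducible, and $|c|_{\hat A}=|c|_A-d(c)$.

\begin{lemma}\label{l-key}
We have $\alpha_1<\dots<\alpha_k$. Moreover, $|c|_A\geq d(c)$ for every circuit
$c$, with equality for at least one; that is, $\rho(\hat A)=0$.
\end{lemma}
\begin{proof}
We use induction on $k$. Adding a constant to the entries of $A$ adds the same
constant to every $\alpha_\ell$ and to the entries of every $A_\ell$, so we may
assume that $\alpha_1=0$. Then all circuits have nonnegative weight, some have
weight zero, and the latter are contained in $C_1$, where $d$ vanishes. This
settles the circuits contained in $C_1$, and hence the case $k=1$.

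Let $k>1$. If $c$ is not contained in $C_1$, erase its nodes in $C_1$ to get a
circuit $c'$. By~\eqref{e-elim} and the induction hypothesis for $A_2$,
\[
|c|_A\geq|c'|_{A_2}\geq d(c')=d(c)\enspace.
\]
Next, replace each arc of a critical circuit of $A_2$ by a minimising path
in~\eqref{e-elim}. The resulting circuit of $A$ has the same weight and is not
contained in $C_1$, so this weight is positive. Thus $\alpha_2>0=\alpha_1$, and
$\alpha_2<\dots<\alpha_k$ by induction.
\end{proof}

\section{Leading terms of eigenvalues}\label{s-main}
\subsection{Statement of the theorem and an example}
Let $\sA_\eps$ satisfy~\eqref{e-data} with $A$ irreducible. Take for $G$ either
$G^c(\hat A)$ or $\sat(\hat A,V)$, where $V$ is an arbitrary eigenvector of
$\hat A$. Define $b_{ij}=a_{ij}$ if $(i,j)$ is an arc of $G$, and $b_{ij}=0$
otherwise; this is the matrix $a^G$ of~\cite{abg}. Put $C^0=\varnothing$ and
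\[
C^\ell=C_1\cup\dots\cup C_\ell\enspace,\qquad
N^\ell=C_\ell\cup\dots\cup C_k\enspace,\qquad
r^\ell=b_{C^{\ell-1}C^{\ell-1}}\enspace.
\]
When $r^\ell$ is invertible, put
\[
t^\ell=b_{C_\ell C_\ell}-b_{C_\ell C^{\ell-1}}(r^\ell)^{-1}b_{C^{\ell-1}C_\ell}\enspace.
\]
As usual, $\omega(\eps^\alpha)$ denotes a quantity whose ratio to $\eps^\alpha$
tends to infinity in modulus.

\begin{theorem}[{Akian, Bapat and Gaubert~\cite[Th.~5.1]{abg}}]\label{th-main}
Let $1\leq\ell\leq k$ be such that $r^\ell$ is invertible, and let
$\lambda^\ell_1,\dots,\lambda^\ell_{m_\ell}$ be the non-zero eigenvalues of
$t^\ell$. As $\eps\to0$, the spectrum of $\sA_\eps$ consists of
\begin{enumerate}
\item $m_\ell$ eigenvalues equivalent to
$\lambda^\ell_1\eps^{\alpha_\ell},\dots,\lambda^\ell_{m_\ell}\eps^{\alpha_\ell}$,
respectively;
\item $\#C^{\ell-1}$ eigenvalues which are $\omega(\eps^{\alpha_\ell})$;
\item $\#N^\ell-m_\ell$ eigenvalues which are $o(\eps^{\alpha_\ell})$.
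\end{enumerate}
Neither the invertibility of $r^\ell$ nor the spectrum of $t^\ell$ depends on
the choice of $G$. If $t^1,\dots,t^k$ are all invertible, then for each $\ell$
exactly $\#C_\ell$ eigenvalues are of order $\eps^{\alpha_\ell}$, and the first
item gives their asymptotics.
\end{theorem}

\begin{example}
Let
\[
\sA_\eps=\begin{bmatrix}\eps&1&0\\1&0&\eps\\\eps&0&3\eps^2\end{bmatrix}\enspace,
\qquad
A=\begin{bmatrix}1&0&\infty\\0&\infty&1\\1&\infty&2\end{bmatrix}\enspace.
\]
The elementary circuits of finite weight are $(1,1)$, $(1,2,1)$, $(1,2,3,1)$
and $(3,3)$, with weights $1$, $0$, $2$ and $2$. We find $C_1=\{1,2\}$,
$C_2=\{3\}$ and $d=(0,0,2)$. The last three circuits satisfy $|c|_A=d(c)$, so
for $G=G^c(\hat A)$,
\[
b=\begin{bmatrix}0&1&0\\1&0&1\\1&0&3\end{bmatrix}\enspace,\qquad
t^1=\begin{bmatrix}0&1\\1&0\end{bmatrix}\enspace,\qquad t^2=3-1=2\enspace.
\]
The eigenvalues are thus equivalent to $1$, $-1$ and $2\eps^2$, in agreement
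with $\det\sA_\eps=-2\eps^2$.
\end{example}

\subsection{Proof of Theorem~\ref{th-main}}\label{s-proof}
By Lemma~\ref{l-key}, and Lemma~\ref{l-graph} applied to $\hat A$, every
circuit $c$ satisfies
\begin{equation}\label{e-circ}
|c|_A\geq d(c)\enspace,\quad\text{with equality exactly when all the arcs of $c$ are in $G$.}
\end{equation}
Let $\sigma$ be a permutation of a set $J$ of nodes. Adding~\eqref{e-circ} over
the cycles of $\sigma$, we get $\sum_{i\in J}A_{i\sigma(i)}\geq d(J)$, with
equality exactly when all the arcs $(i,\sigma(i))$ are in $G$. Hence
$\eps^{-d(J)}\prod_{i\in J}(\sA_\eps)_{i\sigma(i)}$ tends to
$\prod_{i\in J}b_{i\sigma(i)}$, and the signed sum over $\sigma$ gives
\begin{equation}\label{e-minor}
\det(\sA_\eps)_{JJ}=\eps^{d(J)}\bigl(\det b_{JJ}+o(1)\bigr)\enspace.
\end{equation}

Fix $\alpha\in\R$, and set $L=\{i\mid d_i<\alpha\}$, $M=\{i\mid d_i=\alpha\}$
and $\delta(J)=\sum_{i\in J}(d_i-\alpha)$. By~\eqref{e-expand}
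and~\eqref{e-minor},
\[
\det(zI-\eps^{-\alpha}\sA_\eps)
=\sum_J z^{n-\#J}\,\eps^{\delta(J)}\bigl(\det(-b_{JJ})+o(1)\bigr)\enspace.
\]
The sum $\delta(J)$ is minimal precisely for the sets $J=L\cup K$ with
$K\subset M$. Therefore
\begin{equation}\label{e-limit}
\eps^{-\delta(L)}\det(zI-\eps^{-\alpha}\sA_\eps)\longrightarrow
f(z):=\sum_{K\subset M}z^{n-\#L-\#K}\det(-b_{L\cup K,L\cup K})\enspace.
\end{equation}

Now take $\alpha=\alpha_\ell$. Since the critical values increase,
$L=C^{\ell-1}$ and $M=C_\ell$. By~\eqref{e-schur}, the last determinant
in~\eqref{e-limit} equals $\det(-r^\ell)\det(-t^\ell_{KK})$.
Applying~\eqref{e-expand} to $t^\ell$, we obtain
\begin{equation}\label{e-f}
f(z)=\det(-r^\ell)\,z^{n-\#C^\ell}\det(zI-t^\ell)\enspace.
\end{equation}
This polynomial has degree $\#N^\ell=n-\#C^{\ell-1}$. Its roots are the
$\lambda^\ell_j$, together with $0$ repeated $\#N^\ell-m_\ell$ times.
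Lemma~\ref{l-roots}, applied to the eigenvalues of
$\eps^{-\alpha_\ell}\sA_\eps$, yields the three groups of the theorem.

By~\eqref{e-minor}, the principal minors of $b$ do not depend on $G$. The same
is then true of $\det r^\ell$, of $f$, and, by~\eqref{e-f}, of the spectrum of
$t^\ell$. Finally, $\det r^{\ell+1}=\det r^\ell\det t^\ell$ by~\eqref{e-schur}.
So if the successive $t^\ell$ are invertible, the result applies to every
$\ell$, with $m_\ell=\#C_\ell$. \qed

\begin{remark}
Continuity of $\eps\mapsto\sA_\eps$ is assumed in~\cite{abg} but was not used
here. When it holds, the eigenvalues can be labelled as continuous functions
$\sL^i_\eps$ of $\eps>0$ \cite[Ch.~II, \S5.2]{kato}, and each of these branches
stays in one group. Indeed, for small $\eps$, the continuous function
$\eps^{-\alpha_\ell}\sL^i_\eps$ cannot move between disjoint neighbourhoods of
the finitely many limits.
\end{remark}

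\section{Majorisation of exponents}\label{s-maj}
For nondecreasing sequences $u,v\in\rmin^n$, weak (super) majorisation
$u\weakm v$ means that $u_1+\dots+u_q\geq v_1+\dots+v_q$ for all $q$.
For $\alpha\in\R$, put $\varphi_u(\alpha)=\sum_i\min(\alpha,u_i)$. This function
determines $u$, as its left derivative at $\alpha$ counts the entries
$u_i\geq\alpha$. The following criterion is classical for finite
entries~\cite[Ch.~4]{mo}.

\begin{lemma}\label{l-maj}
If $\varphi_u\geq\varphi_v$ on $\R$, then $u\weakm v$.
\end{lemma}
\begin{proof}
For every real $\alpha\leq v_q$,
\[
\sum_{i\leq q}u_i+(n-q)\alpha\geq\varphi_u(\alpha)\geq\varphi_v(\alpha)
=\sum_{i\leq q}\min(\alpha,v_i)+(n-q)\alpha\enspace.
\]
Cancel $(n-q)\alpha$ and let $\alpha$ increase to $v_q$.
\end{proof}

The \emph{min-plus characteristic polynomial function} of $A$ is
\begin{equation}\label{e-P}
P(\alpha)=\min_{J,\sigma}\Bigl((n-\#J)\alpha+\sum_{i\in J}A_{i\sigma(i)}\Bigr)\enspace,
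\end{equation}
where $J\subset\{1,\dots,n\}$ may be empty and $\sigma$ is a permutation of $J$.
Its sequence of \emph{roots} is, by definition, the nondecreasing sequence
$\Gamma\in\rmin^n$ such that $P=\varphi_\Gamma$ \cite{cgm}. It exists because $P$
is concave and piecewise affine, with nonnegative integer slopes, and equals
$n\alpha$ near $-\infty$.

\begin{theorem}[{\cite[Th.~3.8]{abg}}]\label{th-maj}
Let $\sA_\eps$ satisfy~\eqref{e-data}. Suppose that its eigenvalues satisfy
$\sL^i_\eps\sim\lambda_i\eps^{\Lambda_i}$, with $\lambda_i\neq0$ and
$\Lambda_1\leq\dots\leq\Lambda_n$, where $\Lambda_i=+\infty$ means that
$\sL^i_\eps=0$ for small $\eps$. Then $\Lambda\weakm\Gamma$. Moreover, there is
a non-zero polynomial $Q$, depending only on $A$, such that $\Lambda=\Gamma$
whenever $Q(a)\neq0$.
\end{theorem}
\begin{proof}
We evaluate the characteristic polynomial at a generic point of order
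$\eps^\alpha$, as one does for Gauss norms in valuation theory.
Let $\alpha\in\R$ and $z\notin\{0,\lambda_1,\dots,\lambda_n\}$. Factor by
factor,
\[
\det(z\eps^\alpha I-\sA_\eps)=\prod_i(z\eps^\alpha-\sL^i_\eps)
\sim\kappa\,\eps^{\varphi_\Lambda(\alpha)}\qquad\text{for some }\kappa\neq0\enspace.
\]
By~\eqref{e-expand}, the same determinant equals
$\eps^{P(\alpha)}(F_\alpha(z,a)+o(1))$, where
\[
F_\alpha(z,a)=\sum_{J,\sigma}\sgn(\sigma)\,z^{n-\#J}\prod_{i\in J}(-a_{i\sigma(i)})\enspace,
\]
the sum being over the minimisers in~\eqref{e-P}. Hence
$\varphi_\Lambda(\alpha)\geq P(\alpha)=\varphi_\Gamma(\alpha)$, and
$\Lambda\weakm\Gamma$ by Lemma~\ref{l-maj}. If $F_\alpha(\cdot,a)$ is not the
zero polynomial, we can also choose $z$ outside its roots, and then
$\varphi_\Lambda(\alpha)=\varphi_\Gamma(\alpha)$.

Distinct pairs $(J,\sigma)$ give distinct monomials in $a$, so $F_\alpha(1,a)$
is a non-zero polynomial in $a$. Only finitely many such polynomials occur as
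$\alpha$ varies. Let $Q$ be their product. If $Q(a)\neq0$, then
$\varphi_\Lambda=\varphi_\Gamma$, and so $\Lambda=\Gamma$.
\end{proof}

\begin{remark}
Let $A$ be irreducible, and let $\beta$ be the nondecreasing rearrangement of
$d$. By Lemma~\ref{l-key}, each term in~\eqref{e-P} is at least
$(n-\#J)\alpha+d(J)\geq\varphi_\beta(\alpha)$. Lemma~\ref{l-maj} gives
$\Gamma\weakm\beta$, which is~\cite[Th.~4.6]{abg}.
\end{remark}

\section{The classical theorem}\label{s-lid}
Formula~\eqref{e-limit} holds for any real vector $d$ and any graph $G$
satisfying~\eqref{e-circ}, since nothing else was used to derive it. In the
classical case, such a pair can be written down at once.

Let $\sA_\eps=\sA_0+\eps u$, where $u\in\C^{n\times n}$ and $\sA_0$ is an upper
triangular nilpotent Jordan matrix. We regard its Jordan blocks as intervals of
nodes. Let $\Phi$ be the matrix indexed by the blocks such that
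$\Phi_{BB'}=u_{ij}$, where $i$ is the last node of $B$ and $j$ is the first node
of $B'$. Fix a block size $q$, and let $S$ and $T$ be the sets of blocks of size
greater than $q$ and equal to $q$, respectively.

\begin{corollary}[{\cite{vishik,lidskii}, in the form of~\cite[Th.~2.1]{mbo}}]
Suppose that $\Phi_{SS}$ is invertible, and let
$\tau=\Phi_{TT}-\Phi_{TS}\Phi_{SS}^{-1}\Phi_{ST}$. Then $\sA_\eps$ has $q\,\#T$
eigenvalues of the form $\xi\eps^{1/q}+o(\eps^{1/q})$, where $\xi$ runs through
the roots of $\det(z^qI-\tau)$.
\end{corollary}
\begin{proof}
Take $(A_{ij},a_{ij})=(0,1)$ where $(\sA_0)_{ij}=1$, and
$(A_{ij},a_{ij})=(1,u_{ij})$ elsewhere. Let $d_i$ be the reciprocal of the size
of the block containing $i$. Let $G$ consist of the arcs of weight $0$ and of
the arcs from the last node of a block to the first node of a block. A circuit
of weight $w$ has $w\geq1$ arcs of weight $1$, which cut it into $w$ runs of
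consecutive nodes, each within one block. The sum of $d$ over a run is at most
$1$, with equality exactly when the run is a whole block. This
proves~\eqref{e-circ}.

A permutation of $J$ with all its arcs in $G$ can exist only if $J$ is the union
of a set $U$ of blocks. Such permutations then correspond bijectively to the
permutations of $U$, with the same number of cycles and the same product of
entries. In $\det(-X)$, the sign of a permutation with $h$ cycles is $(-1)^h$.
So $\det(-b_{JJ})=\det(-\Phi_{UU})$ for these sets $J$, and the other principal
minors of $b$ vanish. For $\alpha=1/q$, formul\ae~\eqref{e-limit},
\eqref{e-schur} and~\eqref{e-expand} give
\[
f(z)=\det(-\Phi_{SS})\,z^{n-\#L-\#M}\det(z^qI-\tau)\enspace,
\]
and Lemma~\ref{l-roots} concludes the proof.
\end{proof}

\end{document}
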